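\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sR}{\mathscr{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Four prime factors at prime arguments]
{Four prime factors for quadratic polynomials at prime arguments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wu and Xi that an irreducible quadratic
polynomial with no fixed prime factor at prime arguments takes a value with at
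most four prime factors at infinitely many primes. One consequence of the large
sieve replaces both the exponential sums of Wu and Xi and the
Diamond--Halberstam--Richert sieve in the later proof of Kao. No machine
computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible polynomial $f$ is expected to take prime values, up to sign, at
infinitely many primes unless a congruence prevents it. The twin prime
conjecture is the case $f(x)=x+2$. Sieve methods approach the problem by
bounding the number of prime factors of $f(p)$, and this note concerns the
quadratic case.

Write $n=P_r$ if $|n|$ has at most $r$ prime factors, counted with multiplicity.
Richert \cite{Ri} combined his weighted sieve with the Bombieri--Vinogradov
theorem to obtain $f(p)=P_{2\deg f+1}$ infinitely often, which is $P_5$ for
quadratics. Irving \cite{Ir} improved this in every degree from $3$ onwards. His
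idea was to count the values $f(p)$ divisible by a large prime by applying a
two-dimensional sieve to $nf(n)$. The step from $P_5$ to $P_4$ in degree $2$ is
due to Wu and Xi \cite[Theorem 1.1]{WX1}. We prove their theorem in the
following form.

\begin{theorem}\label{thm:P4}
Let $f\in\bQ[x]$ be an irreducible quadratic polynomial. Suppose that $f(p)$ is
an integer for every large prime $p$, and that no prime divides $f(p)$ for all
large primes $p$. Then, for all sufficiently large $X$,
\[
|\{X<p\le 2X: f(p)=P_4\}|\gg_f \frac{X}{(\log X)^2}.
\]
\end{theorem}

This covers every irreducible quadratic in $\bZ[x]$ with no fixed prime factor
at prime arguments. Rational coefficients are allowed so as to include
$\frac12(x^2+1)$, the case worked out in \cite{WX1}.

Two earlier proofs are known to us. Wu and Xi compose two linear sieves with
well-factorable weights, and bound the remainder by their theory of arithmetic
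exponent pairs \cite{WX2}. Kao \cite{Ka}, whose proof is the closest to ours,
avoids exponential sums by running Irving's argument with the two-dimensional
Diamond--Halberstam--Richert sieve \cite{DH}. He needs its upper function $F_2$
in a range where it has to be found numerically from a system of
differential-difference equations. Both proofs end with a computer calculation.

We keep Richert's weights, Irving's separate treatment of large prime divisors
$q$ of $f(p)$, and the sifting limit $z\approx X^{1/12}$ of \cite{WX1,Ka}. The
change lies in the estimate for large $q$. Irving and Kao sift both $n$ and
$f(n)$ by the primes below $z$. Since $n$ is to be prime, however, it may be
sifted by larger primes too. The sum in the large sieve then contains a full
harmonic sum, and a lower bound for it follows from a finite product identity.
The result is Lemma \ref{lm:BT}, an inequality of Brun--Titchmarsh type. For
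$q=z^t$ it gives the expected count multiplied by
\[
\frac{24}{10-t}\qquad\text{in place of}\qquad 12\ue^{-\gamma}F_2(12-t).
\]
At $q\approx X^{1/2}$ the first factor is $6$, while the second exceeds $6.7$.
The simpler bound is thus also the sharper one there, and it leaves enough room
to finish the proof by hand.

Lemma \ref{lm:BT} extends the classical proof of the Brun--Titchmarsh theorem
\cite{LR,MV}. Unequal sifting limits in the upper bounds of a weighted sieve are
not new: they occur in \cite{WX1}, and in the work of Heath-Brown and Li
\cite{HL}, who found Selberg's sieve better than the vector sieve for such
terms. What we add is the closed-form bound, and the observation that it
suffices for $P_4$.

Section \ref{sec:AP} contains the two facts on primes in progressions that we
need, and Section \ref{sec:proof} proves Theorem \ref{thm:P4}. Apart from the
estimates of Mertens, we quote only the Bombieri--Vinogradov theorem, the large
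sieve and the linear sieve. The last two are stated in the appendix. The results
of \cite{WX1} on greatest prime factors are not considered here.

\smallskip
\noindent{\bf Notation.} The letters $p,q,\ell$ denote primes, and $p\sim X$
means $X<p\le 2X$. As usual $\gamma$ is Euler's constant and $\mu,\varphi,\tau$
are the M\"obius, Euler and divisor functions. The number of prime factors of
$|n|$, with multiplicity, is $\Omega(n)$. Implied constants may depend on $f$,
and $o(1)$ refers to $X\to\infty$.

\section{Primes in arithmetic progressions}\label{sec:AP}

\subsection{The Bombieri--Vinogradov theorem}
Put
\[
E(X;k):=\max_{(a,k)=1}\bigg|\sum_{\substack{p\sim X\\ p\equiv a\ (\mathrm{mod}\ k)}}1
-\frac1{\varphi(k)}\int_X^{2X}\frac{\ud u}{\log u}\bigg|.
\]

\begin{lemma}\label{lm:BV}
There is a constant $B$ such that, with $D:=X^{1/2}(\log X)^{-B}$, we have for
every fixed integer $W\ge1$
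\[
\sum_{d\le D}\tau(d)E(X;dW)\ll_W \frac{X}{(\log X)^3}.
\]
\end{lemma}

\begin{proof}
For suitable $B$, the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK} gives
$\sum_{k\le WD}E(X;k)\ll X(\log X)^{-10}$. The trivial bound $E(X;dW)\ll X/d$
gives $\sum_{d\le D}\tau(d)^2E(X;dW)\ll X(\log X)^4$. Now apply Cauchy's
inequality.
\end{proof}

\subsection{A Brun--Titchmarsh theorem for sifted primes}
The next lemma will handle all large moduli, one progression at a time.

\begin{lemma}\label{lm:BT}
Let $P$ be squarefree. For each $\ell\mid P$, let $\sR_\ell$ be a set of
$\rho(\ell)<\ell-1$ reduced residue classes modulo $\ell$, and put
\[
g(\ell):=\frac{\rho(\ell)}{\ell-1},\qquad
V:=\prod_{\ell\mid P}(1-g(\ell)),\qquad
L:=\sum_{\ell\mid P}g(\ell)\log\ell.
\]
Let $k\ge1$, $(k,aP)=1$ and $\ue^L<Q\le X$. Then the number of primes $p\sim X$
with $p\equiv a\pmod k$ that lie in no class of any $\sR_\ell$ is at most
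\[
\frac{k}{\varphi(k)}\Big(\frac Xk+1+Q^2\Big)\frac{V}{\log Q-L}.
\]
\end{lemma}

\begin{proof}
Set $\rho(\ell)=g(\ell)=0$ for $\ell\nmid P$. Write the primes in question as
$a+kj$, so that $j$ lies among at most $X/k+1$ consecutive integers. If
$\ell\le Q$ and $\ell\nmid k$, then $j$ avoids $\omega(\ell):=1+\rho(\ell)$
classes modulo $\ell$, the extra class coming from $\ell\nmid p$. Take
$\omega(\ell):=0$ for $\ell\mid k$. By the large sieve (Theorem
\ref{thm:large}), it is enough to prove that
\begin{equation}\label{eq:H}
\frac{k}{\varphi(k)}H\ge\frac{\log Q-L}{V},\qquad\text{where}\quad
H:=\sum_{n\le Q}\mu(n)^2\prod_{\ell\mid n}\frac{\omega(\ell)}{\ell-\omega(\ell)}.
\end{equation}

Let $h(d):=\prod_{\ell\mid d}g(\ell)/(1-g(\ell))$. For $\ell\nmid k$ we have
\[
\frac{\omega(\ell)}{\ell-\omega(\ell)}=\frac{\ell}{\ell-1}h(\ell)+\frac1{\ell-1},
\]
and multiplying out gives
\[
\frac{k}{\varphi(k)}H=\sum_{d\mid P}h(d)\cdot\frac{dk}{\varphi(dk)}
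\sum_{\substack{e\le Q/d\\ (e,dk)=1}}\frac{\mu(e)^2}{\varphi(e)}.
\]
As in \cite{LR}, expand the coefficient of $h(d)$ in geometric series. It equals
$\sum 1/n$, taken over those $n\ge1$ for which the distinct primes dividing $n$
but not $dk$ have product at most $Q/d$. These include every $n\le Q/d$, so the
coefficient is at least $\log(Q/d)$. This remains true for $d>Q$, when the
logarithm is negative. We may therefore keep \emph{all} divisors of $P$:
\[
\frac{k}{\varphi(k)}H\ge\sum_{d\mid P}h(d)(\log Q-\log d).
\]
The complete sums are
\[
\sum_{d\mid P}h(d)=\prod_{\ell\mid P}(1+h(\ell))=\frac1V,\qquad
\sum_{d\mid P}h(d)\log d=\frac1V\sum_{\ell\mid P}\frac{h(\ell)\log\ell}{1+h(\ell)}
=\frac LV,
\]
and \eqref{eq:H} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:P4}}\label{sec:proof}

\subsection{The sequence to be sifted}
We first dispose of denominators. If $f\in\bZ[x]$, one may take $m=W=b=1$ in
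what follows. Choose an integer $m\ge1$ with $G:=mf\in\bZ[x]$, and put $W:=m^2$.
By hypothesis, for each $\ell$ there is a prime $p_\ell\ne\ell$ such that
$f(p_\ell)$ is an integer not divisible by $\ell$. Choose $b$ with
$b\equiv p_\ell\pmod{\ell^{2\nu}}$ whenever $\ell^\nu\,\|\,m$, $\nu\ge1$. Then
$(b,W)=1$. If $n\equiv b\pmod W$, then $\ell^\nu\,\|\,G(n)$ for each such
$\ell$, so $f(n)$ is an integer coprime to $W$. We shall sift the sequence
\[
\sA:=\big(f(p):\ p\sim X,\ p\equiv b\ (\mathrm{mod}\ W)\big).
\]

For squarefree $d$ coprime to $W$, let $\rho(d)$ be the number of reduced
classes $a$ modulo $d$ with $d\mid G(a)$, and let $g(d):=\rho(d)/\varphi(d)$.
Both functions are multiplicative. For $\ell\nmid W$ we have
$\ell\nmid G(p_\ell)$, whence $\rho(\ell)\le2$ and $\rho(\ell)<\ell-1$. Put
\[
P(z):=\prod_{\ell<z,\ \ell\nmid W}\ell,\qquad
V(z):=\prod_{\ell\mid P(z)}(1-g(\ell)),\qquad
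Y:=\frac1{\varphi(W)}\int_X^{2X}\frac{\ud u}{\log u}.
\]
For a finite sequence $\sB$ of integers, $\sB_d$ is the subsequence of multiples
of $d$, and $S(\sB,z)$ is the number of terms coprime to $P(z)$.

Since $G$ is irreducible, $G(0)\ne0$ and the discriminant $\Delta$ of $G$ is not
a square. For large $\ell$, the roots of $G$ modulo $\ell$ are therefore simple
and nonzero, and $\rho(\ell)=1+(\frac{\Delta}{\ell})$, where the symbol is given
by a non-principal Dirichlet character. Mertens' estimates yield
\begin{equation}\label{eq:Mertens}
\sum_{\ell\mid P(z)}g(\ell)\log\ell=\log z+O(1)\qquad(z\ge2).
\end{equation}
By partial summation, the sum of $g(\ell)$ over $u\le\ell<v$, $\ell\nmid W$, is
$\log(\log v/\log u)+O(1/\log u)$ for $2\le u<v$. This implies the hypothesis
\eqref{eq:dim} of the linear sieve and the bound $V(z)\gg1/\log z$. It also
implies that, for fixed $0<\alpha<\beta$ and continuous $\psi$,
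\begin{equation}\label{eq:integral}
\lim_{z\to\infty}\sum_{z^\alpha\le q<z^\beta}g(q)\psi(t_q)
=\int_\alpha^\beta\psi(t)\frac{\ud t}{t},
\qquad\text{where}\quad t_q:=\frac{\log q}{\log z}.
\end{equation}

From now on $D$ is as in Lemma \ref{lm:BV} and
\[
z:=D^{1/6},\qquad\text{so that}\qquad \log X=\{12+o(1)\}\log z.
\]
If $d\le X$ is squarefree and coprime to $W$, the terms of $\sA_d$ come from the
primes $p\sim X$ in exactly $\rho(d)\le\tau(d)$ reduced classes modulo $dW$. As
$YV(z)\gg X(\log X)^{-2}$, Lemma \ref{lm:BV} shows that the remainders
$r_d:=|\sA_d|-g(d)Y$ satisfy
\begin{equation}\label{eq:rem}
\sum_{d\le D,\ (d,W)=1}\mu(d)^2|r_d|=o(YV(z)).
\end{equation}

\subsection{Richert's weights}
Let $N:=\max_{X\le x\le2X}|f(x)|\asymp X^2$ and
\[
\eta:=35-\frac{\log N}{\log z}=11+o(1).
\]
Following \cite{Ri}, we form
\begin{align*}
\Psi&:=\sum_{\substack{n\in\sA\\ (n,P(z))=1}}
\bigg(\eta-\sum_{\substack{q\mid n\\ z\le q<z^7}}(7-t_q)\bigg)
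=\eta S(\sA,z)-\sum_{z\le q<z^7}(7-t_q)S(\sA_q,z).
\end{align*}

\begin{lemma}\label{lm:weights}
We have $\Psi\le\eta\,|\{p\sim X:f(p)=P_4\}|+O(X/z+z^7)$.
\end{lemma}

\begin{proof}
Each $n$ has weight at most $\eta$. For large $q$ the polynomial $G$ has at most
two roots modulo $q^2$. Hence the number of terms of $\sA$ divisible by $q^2$
for some $q\in[z,z^7)$ is at most
$\sum_{z\le q<z^7}2(X/q^2+1)\ll X/z+z^7$.

Any other $n$ counted in $\Psi$ has no prime factor below $z$ and no repeated
prime factor below $z^7$. Since $7-t_q\le0$ for $q\ge z^7$, it satisfies
\[
\sum_{\substack{q\mid n\\ z\le q<z^7}}(7-t_q)
\ge7\Omega(n)-\frac{\log|n|}{\log z}\ge\eta+7(\Omega(n)-5).
\]
Its weight can therefore be positive only if $\Omega(n)\le4$.
\end{proof}

\subsection{Sieve estimates}
Let $F_+$ and $F_-$ be the upper and lower functions of the linear sieve
(Theorem \ref{thm:linear}).

\begin{lemma}\label{lm:small}
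We have $S(\sA,z)\ge\{F_-(6)+o(1)\}YV(z)$ and
\[
\sum_{z\le q<z^5}(7-t_q)S(\sA_q,z)
\le\bigg\{\int_1^5\frac{7-t}{t}F_+(6-t)\,\ud t+o(1)\bigg\}YV(z).
\]
\end{lemma}

\begin{proof}
The first bound follows from Theorem \ref{thm:linear} at level $D=z^6$ and
\eqref{eq:rem}. For $z\le q<z^5$, the same theorem at level $D/q>z$ gives,
uniformly in $q$,
\[
S(\sA_q,z)\le\{F_+(6-t_q)+o(1)\}g(q)YV(z)+\sum_{d<D/q,\ d\mid P(z)}|r_{qd}|.
\]
Multiply by $7-t_q$ and sum over $q$ using \eqref{eq:integral}. The products
$qd$ are distinct, so the remainders are covered by \eqref{eq:rem}.
\end{proof}

\begin{lemma}\label{lm:big}
We have
\[
\sum_{z^5\le q<z^7}(7-t_q)S(\sA_q,z)
\le\bigg\{\int_5^7\frac{7-t}{t}\cdot\frac{24}{10-t}\,\ud t+o(1)\bigg\}YV(z).
\]
\end{lemma}

\begin{proof}
The primes counted by $S(\sA_q,z)$ lie in $\rho(q)$ reduced classes modulo
$k:=qW$. Apply Lemma \ref{lm:BT} to each class, with $P=P(z)$, with $\sR_\ell$
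the set of nonzero roots of $G$ modulo $\ell$, and with $Q=(X/q)^{1/2}/\log X$.
Uniformly for $z^5\le q<z^7$, we have $1+Q^2=o(X/k)$ and, by \eqref{eq:Mertens},
\[
\log Q-L=\Big\{\frac{12-t_q}{2}-1+o(1)\Big\}\log z
=\Big\{\frac{10-t_q}{24}+o(1)\Big\}\log X>0.
\]
Since $\rho(q)X/(\varphi(k)\log X)=\{1+o(1)\}g(q)Y$, we obtain
\[
S(\sA_q,z)\le\Big\{\frac{24}{10-t_q}+o(1)\Big\}g(q)YV(z).
\]
Summation by \eqref{eq:integral} completes the proof.
\end{proof}

\subsection{Conclusion of the proof}
Recall that $F_+(s)=2\ue^\gamma/s$ for $1\le s\le3$. Lemmas \ref{lm:small} and
\ref{lm:big} give
\[
\Psi\ge\{11F_-(6)-I_1-I_2-I_3+o(1)\}YV(z),
\]
where
\[
I_1:=\int_1^3\frac{7-t}{t}F_+(6-t)\,\ud t,\quad
I_2:=2\ue^\gamma\int_3^5\frac{(7-t)\,\ud t}{t(6-t)},\quad
I_3:=24\int_5^7\frac{(7-t)\,\ud t}{t(10-t)}.
\]
The only numerical facts we need are
\begin{gather*}
1.78<\ue^\gamma<1.79,\qquad 1.098<\log3<1.1,\\
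0.51<\log\tfrac53<0.511,\qquad \log\tfrac75<0.337.
\end{gather*}
By partial fractions,
\begin{align*}
I_2&=\tfrac13\ue^\gamma\big(7\log\tfrac53+\log3\big)<\tfrac13\cdot1.79\cdot4.677<2.8,\\
I_3&=\tfrac{12}5\big(7\log\tfrac75-3\log\tfrac53\big)<2.4\cdot0.829<2.
\end{align*}

For $I_1$ we use monotonicity and the differential equation of the sieve, in the
spirit of \cite[Section 11.4]{DH} and \cite[Section 7]{FK}. On $[1,3]$ the
function $u(t)=(7-t)/t$ decreases and $v(t)=F_+(6-t)$ increases. Integrating
$(u(t)-u(t'))(v(t)-v(t'))\le0$ over $[1,3]^2$ gives Chebyshev's inequality
\[
I_1\le\frac12\int_1^3u(t)\,\ud t\int_1^3v(t)\,\ud t.
\]
Here $\frac12\int_1^3u(t)\,\ud t=\frac12(7\log3-2)<2.85$. By \eqref{eq:F},
\[
\int_1^3v(t)\,\ud t=\int_4^6F_+(s-1)\,\ud s=6F_-(6)-2\ue^\gamma\log3<6F_-(6)-3.9.
\]
The value of $F_-(6)$ is not required, because $F_-(6)\le1$ already gives
\[
11F_-(6)-I_1>11.115-6.1F_-(6)>5.
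\]
As $5-2.8-2=\frac15$, we conclude that
\[
\Psi\ge\{\tfrac15+o(1)\}YV(z)\gg\frac{X}{(\log X)^2}.
\]
The error term in Lemma \ref{lm:weights} is at most $X^{11/12+o(1)}$, so Theorem
\ref{thm:P4} follows. \qed

\appendix
\section{Two classical sieves}

The first result is Montgomery's arithmetic large sieve; see \cite{MV} or
\cite[Theorem 7.14]{IK}.

\begin{theorem}\label{thm:large}
Let $Q\ge1$. Suppose that a subset of $M$ consecutive integers avoids
$\omega(\ell)<\ell$ residue classes modulo each prime $\ell\le Q$. Then it has
at most $(M+Q^2)/H$ elements, where
\[
H=\sum_{n\le Q}\mu(n)^2\prod_{\ell\mid n}\frac{\omega(\ell)}{\ell-\omega(\ell)}.
\]
\end{theorem}

The second is the linear sieve of Jurkat and Richert \cite{JR}, in the form due
to Rosser and Iwaniec; see \cite{Iw} or \cite[Theorem 11.13 and Section
12.1]{FI}. Here $P(z)$ is the product of the primes below $z$ in a given set,
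and $V(z)=\prod_{\ell\mid P(z)}(1-g(\ell))$.

\begin{theorem}\label{thm:linear}
Let $g$ be multiplicative, with $0\le g(\ell)<1$ and
\begin{equation}\label{eq:dim}
\frac{V(u)}{V(v)}\le\frac{\log v}{\log u}\Big(1+\frac K{\log u}\Big)
\qquad(2\le u<v).
\end{equation}
Let $\sB$ be a finite sequence of integers, $Y\ge0$ and $D\ge z\ge2$. Put
$s=\log D/\log z$ and $R=\sum_{d<D,\,d\mid P(z)}\big||\sB_d|-g(d)Y\big|$. Then
\begin{align*}
S(\sB,z)&\le\big\{F_+(s)+O_K((\log D)^{-1/6})\big\}YV(z)+R\qquad(s\ge1),\\
S(\sB,z)&\ge\big\{F_-(s)+O_K((\log D)^{-1/6})\big\}YV(z)-R\qquad(s\ge2).
\end{align*}
The functions $F_\pm$ are continuous, $F_+$ is decreasing, $F_-\le1\le F_+$, and
\begin{equation}\label{eq:F}
\begin{cases}
sF_+(s)=2\ue^\gamma&(1\le s\le3),\\
sF_-(s)=2\ue^\gamma\log(s-1)&(2\le s\le4),\\
(sF_+(s))'=F_-(s-1)&(s>3),\\
(sF_-(s))'=F_+(s-1)&(s>2).
\end{cases}
\end{equation}
\end{theorem}

\end{document}
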